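\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Global Solutions for Folgar--Tucker Models of Fiber Suspensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence and uniqueness of strong solutions, for arbitrarily large data, for suspensions of rigid fibers with viscous particle stress and no diffusion in space. The result holds in bounded plane domains at every Reynolds number, and in three dimensions for creeping flow. The particle number must lie below a threshold that depends only on the domain and on the interaction coefficient. We treat the kinetic Folgar--Tucker equation and its quadratic closure. The proof uses direct H\"older estimates, as does that of Lei and Wang, but for a stress that is of the same order as the velocity gradient.
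\end{abstract}

\section{Introduction}

Suspensions of rigid fibers are described on two scales. The carrier liquid obeys the Navier--Stokes or Stokes equations. The directions of the fibers near a point $x$ are recorded by a probability measure $\psi(t,x,\cdot)$ on the unit sphere. The flow carries and turns the fibers. Since they cannot be stretched, they react with a viscous stress proportional to the rate of strain. In a smooth bounded connected domain $\Omega\subset\mathbb R^d$, $d=2,3$, the equations are
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
\rho(\partial_tu+u\cdot\nabla u)+\nabla P=\Delta u+\dv\tau+f,\qquad \dv u=0,\\[2mm]
\partial_t\psi+u\cdot\nabla\psi=G(\psi,\nabla u),\\[2mm]
u|_{\partial\Omega}=0,\qquad \rho u|_{t=0}=\rho u_0,\qquad \psi|_{t=0}=\psi_0 .
\end{array}\right.
\end{equation}
Here $u$ is the velocity, $P$ the pressure, $f$ a body force and $\rho\ge0$ the Reynolds number. We put $L=\nabla u$, with $L_{ij}=\partial_ju_i$, and write $D$ and $W$ for its symmetric and skew parts.

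The standard model for the molding of fiber-reinforced materials combines the equation of Folgar and Tucker \cite{FT} with the stress of a suspension of rods \cite{LDHB}. For $m\in\mathbb S^{d-1}$,
\begin{equation}\label{1.2}
\left\{\begin{array}{l}
G(\psi,L)=(\kappa+C_I|D|)\Delta_m\psi-\dv_m\big[\big(Wm+\lambda(Dm-(m\cdot Dm)m)\big)\psi\big],\\[2mm]
\displaystyle\tau=N\int(m\cdot Dm)\,m\otimes m\,\psi\,dm+\gamma\int(d\,m\otimes m-I)\,\psi\,dm .
\end{array}\right.
\end{equation}
The drift is Jeffery's, with shape factor $\lambda\in[-1,1]$. The term $C_I|D|$, with $C_I>0$, models interactions between fibers, and $N\ge0$ is twice the particle number. The constants $\kappa\ge0$ and $\gamma\in\mathbb R$ account for Brownian effects, and both may vanish.

In computations $\psi$ is usually replaced by its second moment $a$, a nonnegative symmetric matrix of trace one \cite{AT}. With the quadratic closure, \eqref{1.1} is then posed for $a$ in place of $\psi$, with
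\begin{equation}\label{1.3}
\left\{\begin{array}{l}
G(a,L)=Wa-aW+\lambda\big(Da+aD-2(D:a)a\big)+2(\kappa+C_I|D|)(I-da),\\[2mm]
\tau=N(D:a)\,a+\gamma(da-I).
\end{array}\right.
\end{equation}

When $N=0$ the stress is bounded a priori, and the large data theory is well developed. For $N=C_I=0$, global regularity is known for creeping flow \cite{OT} and for plane flow with inertia \cite{CMa,CS}. Macroscopic models with bounded stress are treated in \cite{Ch}.

When $N>0$ the fibers act as an anisotropic viscosity that moves with the fluid, and much less is known. For closure models, Galdi and Reddy \cite{GR} constructed local solutions, and Munganga and Reddy \cite{MR} obtained global ones for small data. For the kinetic model with $C_I=0$, Lions and Masmoudi \cite{LM} constructed global weak solutions, and Zhang and Zhang \cite{ZZ} obtained global strong solutions for small Deborah and Reynolds numbers. La \cite{La} reached large data in the plane with diffusion in $x$. Without such diffusion, global regularity for large data has, to our knowledge, been open for every $N>0$. A transported scalar viscosity causes the same difficulty. There the known global regularity theorems require a smallness that depends on the initial data \cite{AZ,LZ}.

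A related proof was given by Lei and Wang \cite{LW}, following \cite{LMZ}, for the case $N=C_I=0$. They avoid losing estimates and bound $\psi$ directly in a H\"older space with values in a negative Sobolev space, where the conserved mass controls all coefficients. They control $\nabla u$ by a norm from \cite{CM}, in which each scale is integrated in time \emph{before} the supremum over scales is taken.

We use the same space. Our order of operations is similar, but we integrate along particle paths. At a given scale, the oscillation of $\psi$ produces an oscillation of the stress that is $N|D|$ times as large. The strain also erases the oscillation of $\psi$, at a rate proportional to the same $|D|$. Along one path and at one scale the two effects cancel, however large $|D|$ is. This replaces both the bound on the stress and the logarithmic inequality used in \cite{LW}.

Let $X=H^{-4}(\mathbb S^{d-1})$, and let $\mathcal P\subset X$ be the set of probability measures. A \emph{strong solution} on $[0,T]$ is a solution such that $\psi(t,x)\in\mathcal P$ and
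\begin{gather*}
u\in L^\infty(0,T;W_0^{1,4})\cap L^2(0,T;W^{2,4}),\qquad \rho\,\partial_tu\in L^2(0,T;L^4),\\
\psi\in L^\infty(0,T;W^{1,4}(\Omega;X)),\qquad \partial_t\psi\in L^\infty(0,T;L^4(\Omega;X)).
\end{gather*}
We write $[\cdot]_\alpha$ for the H\"older seminorm on $\overline\Omega$.

\begin{thm}\label{thm1}
For every $C_I>0$ there is $N_0=N_0(\Omega,C_I)>0$ with the following property. Let $0\le N\le N_0$ and $f\in C^1([0,\infty)\times\overline\Omega)$. Suppose that $d=2$ and $\rho\ge0$, or that $d=3$ and $\rho=0$. Then for every divergence-free $u_0\in W^{2,4}\cap W^{1,4}_0$ and every $\psi_0\in W^{1,4}(\Omega;X)$ with values in $\mathcal P$, the system \eqref{1.1}, \eqref{1.2} has a unique global strong solution. Moreover,
\begin{equation}\label{1.4}
[\psi(t)]_\alpha\le Ce^{C|\gamma|t}\Big([\psi_0]_\alpha+\int_0^t\|f-\rho(\partial_tu+u\cdot\nabla u)\|_{L^4}\,ds\Big),
\end{equation}
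where $\alpha>0$ and $C$ depend only on $\Omega$ and $C_I$.
\end{thm}

For the closure model we have the same result.

\begin{thm}\label{thm2}
Theorem \ref{thm1} holds for \eqref{1.1}, \eqref{1.3}, with $X$ the space of symmetric matrices and $\mathcal P$ the set of nonnegative ones with trace one.
\end{thm}

The threshold $N_0$ does not depend on $u_0$, $\psi_0$, $f$, $\rho$, $\kappa$ or $\gamma$. For non-Brownian fibers in creeping flow under a bounded force, \eqref{1.4} shows that the H\"older norm grows at most linearly in time. We do not compute $N_0$, and we do not know whether a threshold is necessary. The case of large $N$, which includes concentrated industrial suspensions, remains open.

Several other ideas are borrowed. The bounds on the acceleration follow Hoff \cite{Ho} and Desjardins \cite{De}. The oscillation estimates are in the manner of Campanato \cite{Ca}, and Section 4 uses Birkhoff's contraction argument \cite{Bi}. The balance between contraction of an internal variable and stretching in space is familiar from the theory of invariant sections \cite{HPS}.

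Section 2 contains three lemmas. Theorem \ref{thm1} is proved in Section 3 and Theorem \ref{thm2} in Section 4.

\section{Definitions and Preliminary Lemmas}

Constants $C$ and $c$ depend only on $\Omega$ and $C_I$. Constants $C_*$ may also depend on the other parameters, the data and the time interval. We choose $N_0$ so that finitely many products $CN$, which appear below, are small. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$ and $\dot h=\partial_th+u\cdot\nabla h$. Matrices carry the Frobenius norm, and $|\cdot|$ also denotes the norm of $X$.

Until Section 4 we consider \eqref{1.2}. Since $\mathcal P$ is bounded in $H^{-2}(\mathbb S^{d-1})$, every $\psi\in\mathcal P$ satisfies
\begin{equation}\label{2.1}
|\psi|\le C,\qquad |G(\psi,L)|\le C(\kappa+|L|),\qquad |G(\psi,L)-G(\psi,L')|\le C|L-L'|.
\end{equation}
The stress has the form
\begin{equation}\label{2.2}
\tau=N\mathbb A(\psi)D+\gamma\Sigma(\psi),\qquad 0\le\mathbb A(\psi)=\mathbb A(\psi)^*\le1 .
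\end{equation}
The maps $\mathbb A$ and $\Sigma$ are smooth on $X$, and their values and first derivatives are bounded by $C$ on $\mathcal P$.

The first lemma says that strain erases the memory of the orientation.

\begin{lem}\label{memory}
Let $L(t)$ be an integrable matrix function with symmetric part $D(t)$. The equation $\mu'=G(\mu,L(t))$ has a solution operator $\Phi(t,s):\mathcal P\to\mathcal P$, $s\le t$. There are $K\ge1$ and $0<\delta\le\frac12$, depending only on $d$ and $C_I$, such that the following holds with $k(s,t)=K\exp(-2\delta\int_s^t|D|)$.

{\rm(i)} $|\Phi(t,s)\mu_1-\Phi(t,s)\mu_2|\le k(s,t)|\mu_1-\mu_2|$.

{\rm(ii)} If $\mu:[0,t]\to\mathcal P$ is absolutely continuous in $X$, then so is $s\mapsto\Phi(t,s)\mu(s)$, and
$$\Big|\frac d{ds}\Phi(t,s)\mu(s)\Big|\le k(s,t)\,\big|\mu'(s)-G(\mu(s),L(s))\big|.$$
\end{lem}

\begin{proof}
The equation is linear. Define $\Phi$ by $\langle\Phi(t,s)\mu,h_0\rangle=\langle\mu,h(s)\rangle$, where $h$ solves the backward adjoint equation with smooth data $h(t)=h_0$. By the maximum principle $\Phi$ preserves $\mathcal P$. In (ii) we have
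$$\frac d{ds}\langle\mu(s),h(s)\rangle=\langle\mu'-G(\mu,L),h(s)\rangle .$$
Both $\mu_1-\mu_2$ and $\mu'-G(\mu,L)$ annihilate constants. It therefore suffices to prove
\begin{equation}\label{2.3}
\inf_{\ell\in\mathbb R}\|h(s)-\ell\|_{H^4}\le k(s,t)\|h_0\|_{H^4}.
\end{equation}

Compose $h$ with the rotations $R$ given by $R'=WR$. This removes $W$, replaces $D$ by $R^TDR$, and preserves Sobolev norms. Then take $\sigma=\int_s^t(\kappa+C_I|D|)$ as time. On an interval where $\sigma$ is constant, $D$ vanishes and the rotated $h$ does not change. The equation becomes
$$\partial_\sigma h=\Delta_mh+\beta\cdot\nabla_mh ,$$
where $\beta$ is measurable in $\sigma$, smooth in $m$, and $\|\beta\|_{C^4}\le C$.

By the parabolic Harnack inequality \cite{AS}, nonnegative solutions satisfy $\sup h(\sigma+\frac12)\le C\inf h(\sigma+1)$. Applying this to $h-\min h(\sigma)$ and $\max h(\sigma)-h$ gives $\osc h(\sigma+1)\le(1-c)\osc h(\sigma)$. Let $\ell$ be a value taken by $h$ at the final time. By the maximum principle, at all earlier times
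$$\|h(\sigma)-\ell\|_{L^\infty}\le\osc h(\sigma)\le Ce^{-c\sigma}\|h_0\|_{H^4}.$$
The $H^4$ energy estimate and interpolation give
$$\frac d{d\sigma}\|h-\ell\|_{H^4}^2+\|h-\ell\|_{H^4}^2\le C\|h-\ell\|_{L^2}^2 .$$
So $\|h-\ell\|_{H^4}$ decays exponentially in $\sigma$. Since $\sigma\ge C_I\int_s^t|D|$, this proves \eqref{2.3}.
\end{proof}

From now on we fix
$$p=2d/\delta,\qquad \alpha=\delta/4,\qquad\text{so that}\quad p>d,\quad \alpha<d/p\le1/4 .$$

Consider the Stokes problem $-\Delta v+\nabla Q=\dv F+g$, $\dv v=0$, $v|_{\partial\Omega}=0$, where $Q$ has mean zero. Write its solution as $\nabla v=\mathcal TF+\mathcal Jg$ and $Q=Q_F+Q_g$. The operator $\mathcal T$ annihilates constant matrices. For each of the exponents $q=2,4,p$ we have \cite[Chapter IV]{Ga}
\begin{equation}\label{2.4}
\|\mathcal TF\|_q+\|Q_F\|_q\le C\|F\|_q,\qquad \|\mathcal Jg\|_{W^{1,q}}+\|Q_g\|_{W^{1,q}}\le C\|g\|_q .
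\end{equation}
For $x\in\overline\Omega$ put $\Omega_R=\Omega\cap B(x,R)$. Its volume is comparable to $\min(R,\diam\Omega)^d$. If $F=0$ in $\Omega_{2R}$ and $R\le\diam\Omega$, interior and boundary regularity \cite{GM,Ga} give
\begin{equation}\label{2.5}
R^{1/2}[\mathcal TF]_{C^{1/2}(\Omega_R)}\le C\Big(\frac1{|\Omega_{2R}|}\int_{\Omega_{2R}}|\mathcal TF|^2\Big)^{1/2}.
\end{equation}

Let $h_{x,r}$ be the mean of $h$ over $\Omega_r$. For $0<r\le\diam\Omega$ define
$$\|h\|_{x,r}=\Big(\int_\Omega|h(y)|^p\,\frac{r^d}{(r^2+|y-x|^2)^d}\,dy\Big)^{1/p}.$$

\begin{lem}\label{osc}
The following estimates hold uniformly in $x$ and $r$.

{\rm(a)} $\|\mathcal TF-(\mathcal TF)_{x,r}\|_{x,r}\le C\|F-F_0\|_{x,r}$ for every constant matrix $F_0$.

{\rm(b)} $\big\|(h-h(x))/(r+|\cdot-x|)\big\|_{x,r}\le C\|\nabla h\|_{x,r}$.

{\rm(c)} For continuous $h$ with values in a Hilbert space,
$$\|h-h(x)\|_{x,r}+\|h-h_{x,r}\|_{x,r}\le Cr^\alpha[h]_\alpha,\qquad [h]_\alpha\le C\sup_{x,r}\,\inf_{h_0}\,r^{-\alpha}\|h-h_0\|_{x,r},$$
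where $h_0$ ranges over constants. Moreover $[\mathcal TF]_\alpha\le C[F]_\alpha$.
\end{lem}

\begin{proof}
Let $M_j(h)$ be the $L^p$ mean of $h$ over $\Omega_{2^jr}$. Summing over dyadic shells shows that $\|h\|_{x,r}$ is comparable to the $\ell^p$ norm of $(2^{-jd/p}M_j(h))_{j\ge0}$.

(a) We may take $F_0=0$. Fix $j$ and write $F$ as a finite sum $\sum_{l>j}F_l$. Here $F_{j+1}$ is the restriction of $F$ to $\Omega_{2^{j+1}r}$, and for $l\ge j+2$, $F_l$ is its restriction to $\Omega_{2^lr}\setminus\Omega_{2^{l-1}r}$. By \eqref{2.4}, $M_{l-1}(\mathcal TF_l)\le CM_l(F)$ for all $l>j$. For $l\ge j+2$, \eqref{2.5} with $R=2^{l-2}r$ bounds the oscillation of $\mathcal TF_l$ on $\Omega_{2^jr}$ by $C2^{(j-l)/2}M_l(F)$. Hence
$$o_j:=M_j\big(\mathcal TF-(\mathcal TF)_{x,2^jr}\big)\le C\sum_{l>j}2^{(j-l)/2}M_l(F).$$
Comparing consecutive means gives $M_j(\mathcal TF-(\mathcal TF)_{x,r})\le C\sum_{i\le j}o_i$. Multiply both inequalities by $2^{-jd/p}$. Since $0<d/p<1/2$, Young's inequality for sequences gives (a).

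(b) Morrey's inequality gives $|h-h(x)|\le C2^jr\,M_{j+j_0}(\nabla h)$ on $\Omega_{2^jr}$, with $j_0$ depending only on $\Omega$. The weight has mass at most $C2^{-jd}$ on the $j$th shell. Summing over the shells gives (b).

(c) The first bound follows from $\alpha<d/p$. The second is Campanato's criterion \cite{Ca}. Together with (a), they give the last one.
\end{proof}

For $\rho>0$, let $A$ be the Stokes operator on solenoidal $L^4$ fields. Let $\mathcal Y\subset W^{1,4}_0$ be the real interpolation space of order $(\frac12,2)$ between these fields and $D(A)$. It is the trace space of $H^1(0,T;L^4)\cap L^2(0,T;D(A))$. By maximal regularity \cite{GS} and a rescaling of time, the solution of $\rho\partial_tu-\Delta u+\nabla P=F$, $\dv u=0$, $u|_{\partial\Omega}=0$ satisfies, uniformly in $T$,
\begin{equation}\label{2.6}
\begin{gathered}
\|u\|_{L^2W^{2,4}}\le C\|F\|_{L^2L^4}+C_\rho\|u_0\|_{\mathcal Y},\\
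\|u\|_{L^\infty\mathcal Y}+\|\partial_tu\|_{L^2L^4}\le C_\rho\big(\|F\|_{L^2L^4}+\|u_0\|_{\mathcal Y}\big).
\end{gathered}
\end{equation}
For $\rho=0$ the first bound holds without the term in $u_0$, by \eqref{2.4}.

\begin{lem}\label{local}
Let $N\le N_0$, let $\psi_0$ be as in Theorem \ref{thm1}, and let $u_0\in\mathcal Y$ if $\rho>0$. Then \eqref{1.1} has a unique strong solution on some interval $[0,T_0]$. The time $T_0$ is bounded below in terms of the parameters, $\sup_{t\le1}\|f\|_\infty$, $\|\nabla\psi_0\|_4$ and, if $\rho>0$, $\|u_0\|_{\mathcal Y}$. Every strong solution satisfies
\begin{equation}\label{2.7}
\|\nabla\psi(t)\|_4\le C\exp\Big(2\int_0^t\|L\|_\infty\Big)\Big(\|\nabla\psi_0\|_4+\int_0^t\|\nabla L\|_4\Big).
\end{equation}
\end{lem}

\begin{proof}
First let $u\in L^\infty W^{1,4}_0\cap L^2W^{2,4}$ be a given divergence-free field. Its flow $\eta(t,\cdot)$ preserves volume, and both $\eta$ and $\eta^{-1}$ have Lipschitz constant at most $C\exp\int_0^t\|L\|_\infty$. Solving $\mu'=G(\mu,L)$ along each path defines $\psi$. By Lemma \ref{memory} and \eqref{2.1},
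\begin{multline*}
|\psi(t,\eta(t,z))-\psi(t,\eta(t,z'))|\\ \le K|\psi_0(z)-\psi_0(z')|+C\int_0^t|L(s,\eta(s,z))-L(s,\eta(s,z'))|\,ds .
\end{multline*}
Taking difference quotients gives \eqref{2.7}. The equation then gives $\partial_t\psi\in L^\infty L^4$.

Let $\psi_1,\psi_2$ correspond to $u_1,u_2$ and have the same initial value. Apply Lemma \ref{memory}(ii) to $\psi_2$ along the paths of $u_1$. The defect in the equation is at most $C|L_1-L_2|+|u_1-u_2||\nabla\psi_2|$. Since $H^1_0\subset L^4$,
\begin{equation}\label{2.8}
\|(\psi_1-\psi_2)(t)\|_2\le C\int_0^t(1+\|\nabla\psi_2\|_4)\|L_1-L_2\|_2\,ds .
\end{equation}

Now let $\mathcal K$ be the set of divergence-free $v$ that vanish on $\partial\Omega$ and satisfy $\|\nabla v\|_{L^\infty L^4}\le R_0$ and $\|v\|_{L^2W^{2,4}}\le R_1$ on $[0,T_0]$. On $\mathcal K$, interpolation gives $\|\nabla v\|_{L^2L^\infty}\le CR_0^{1/4}R_1^{3/4}T_0^{1/8}$. Given $v\in\mathcal K$, construct $\psi$ as above and form $\tau$ from $\psi$ and $\nabla v$. Let $u$ solve the Stokes problem with right side $F=\dv(\tau-\rho\,v\otimes v)+f$. By \eqref{2.2} and \eqref{2.7},
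$$\|F\|_{L^2L^4}\le CNR_1+o(1)\qquad\text{as }T_0\to0 .$$
If $\rho>0$, take $R_1=2C_\rho\|u_0\|_{\mathcal Y}+2$ and fix $R_0$ by the second line of \eqref{2.6}. If $\rho=0$, take $R_1=1$ and fix $R_0$ from the bound $\|\nabla u\|_4\le CNR_0+C_*$, which follows from \eqref{2.4}. In both cases $u\in\mathcal K$ when $N\le N_0$ and $T_0$ is small.

The set $\mathcal K$ is complete for the norm $\rho^{1/2}\|v\|_{L^\infty L^2}+\|\nabla v\|_{L^2L^2}$. By the energy estimate, the distance between two images is at most twice the $L^2L^2$ norm of the difference of the tensors $\tau-\rho\,v\otimes v$. By \eqref{2.2} and \eqref{2.8}, the map $v\mapsto u$ thus has Lipschitz constant $2N+o(1)$. It is a contraction, and its fixed point is a strong solution. The same estimate, on successive short intervals, gives uniqueness.
\end{proof}

\section{Proof of Theorem 1.1}

Let $(u,\psi)$ be a strong solution on $[0,T)$, with $T<\infty$. By Lemma \ref{local} it suffices to bound $\|\nabla\psi\|_4$, and $\|u\|_{\mathcal Y}$ if $\rho>0$, uniformly on $[0,T)$. Put
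$$w=\dot u,\qquad g=f-\rho w ,$$
with $g=f$ if $\rho=0$. At almost every time the momentum equation is a stationary Stokes problem, so
\begin{equation}\label{3.1}
L=\mathcal T\tau+\mathcal Jg .
\end{equation}

\medskip\noindent\textbf{Step I~~Basic estimates for $\tau$ and $u$.}

By \eqref{2.2}, $|\tau|\le N|L|+C|\gamma|$. Insert this in \eqref{3.1}, use \eqref{2.4}, and absorb the term with $N$. This gives
\begin{equation}\label{3.2}
\|L\|_4\le C_*(1+\|\mathcal Jg\|_4)\le C_*(1+\|g\|_4).
\end{equation}

Suppose now that $d=2$ and $\rho>0$. Since $\mathbb A\ge0$, the energy estimate gives
\begin{equation}\label{3.3}
\sup_{t<T}\|u\|_2^2+\int_0^T\|L\|_2^2\,dt\le C_* .
\end{equation}
Put $a_1=1+\|L\|_2$ and $a_2=1+\|w\|_2$. We have $\|\mathcal Jg\|_2\le C_*a_1$ by \eqref{3.1}, and $\|\mathcal Jg\|_{H^1}\le C_*a_2$ by \eqref{2.4}. Ladyzhenskaya's inequality and \eqref{3.2} yield
\begin{equation}\label{3.4}
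\|L\|_4^2\le C_*a_1a_2,\qquad \|u\|_4^2\le C_*a_1 .
\end{equation}
Split the pressure as $P=Q_\tau+Q_g$. By \eqref{2.4},
\begin{equation}\label{3.5}
\|Q_\tau\|_4\le C_*(1+\|L\|_4),\qquad \|Q_g\|_{H^1}\le C_*a_2 .
\end{equation}

\medskip\noindent\textbf{Step II~~Estimates for the acceleration.}

We claim that
\begin{equation}\label{3.6}
g\in L^2(0,T;L^4).
\end{equation}
This is clear if $\rho=0$, so let $d=2$ and $\rho>0$. Put $\mathbb V=2+N\mathbb A(\psi)$ and $S=\mathbb VD+\gamma\Sigma(\psi)$. Then
\begin{equation}\label{3.7}
\rho w=\dv(S-PI)+f .
\end{equation}
By \eqref{2.1}, $|\dot{\mathbb V}|+|\dot\Sigma|\le C_*(1+|L|)$. Also $\dot L=\nabla w-L^2$ and $\dv w=\tr L^2$.

We first check that the solution is regular enough for the computations below. On compact subintervals of $[0,T)$, both $(\partial_t\mathbb V)D$ and $\partial_t(\gamma\Sigma-\rho u\otimes u)$ belong to $L^2L^2$. Test the equation for a time difference quotient of $u$ with $t$ times that quotient. This gives $\partial_tu\in L^2_{\rm loc}((0,T);H^1_0)$. Hence $w\in L^2_{\rm loc}H^1_0$ and $\partial_tS\in L^2_{\rm loc}L^2$. We may therefore work on $[t_0,T)$ for a fixed $t_0\in(0,T)$. On $[0,t_0]$, \eqref{3.6} holds by the definition of a strong solution.

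\emph{First estimate.} Multiply \eqref{3.7} by $w$, and put $\mathcal F=\int(\frac12\mathbb VD:D+\gamma\Sigma:D)$. Since $\mathbb V$ is symmetric and $\nabla w=\dot L+L^2$,
$$\mathcal F'+\rho\|w\|_2^2\le C_*\big(a_2+\|L\|_3^3\big)+\int Q_\tau\tr L^2-\int\nabla Q_g\cdot(u\cdot\nabla u).$$
Use $\|L\|_3^3\le\|L\|_2\|L\|_4^2$, \eqref{3.4} and \eqref{3.5}. The right side is at most
$$C_*\big(a_1^2a_2+a_1a_2^{3/2}\big)\le\frac\rho2\|w\|_2^2+C_*a_1^4 .$$
For a suitable $C_*$, the quantity $\mathcal F+C_*$ is comparable to $a_1^2$, and $a_1^2$ is integrable by \eqref{3.3}. Gronwall's inequality and \eqref{3.4} give
\begin{equation}\label{3.8}
L\in L^\infty(0,T;L^2)\cap L^4(0,T;L^4),\qquad u\in L^\infty(0,T;L^4).
\end{equation}

\emph{Second estimate.} Let $\varphi\in C_c^\infty(\Omega)$ be divergence free and independent of time. Integrating by parts and using \eqref{3.7}, we find
\begin{align*}
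\int(u\cdot\nabla S):\nabla\varphi&=-\int S:\nabla(u\cdot\nabla\varphi)+\int S:(\nabla\varphi\,L)\\
&=-\int g\cdot(u\cdot\nabla\varphi)+\int(S-PI):(\nabla\varphi\,L).
\end{align*}
Differentiating the weak form of \eqref{3.7} in time therefore gives
\begin{equation}\label{3.9}
\rho\langle\partial_tw,\varphi\rangle+\int\dot S:\nabla\varphi=\int\partial_tf\cdot\varphi-\int g\cdot(u\cdot\nabla\varphi)+\int(S-PI):(\nabla\varphi\,L).
\end{equation}
By density this holds for all divergence-free $\varphi\in H^1_0$.

Let $\mathcal B$ be Bogovskii's operator \cite[Section III.3]{Ga}. For $h$ of mean zero, $\mathcal Bh$ vanishes on $\partial\Omega$, $\dv\mathcal Bh=h$, and $\|\nabla\mathcal Bh\|_q\le C_q\|h\|_q$. Moreover $\|\mathcal B\dv v\|_q\le C_q\|v\|_q$ when $v$ vanishes on $\partial\Omega$. Both bounds hold for $1<q<\infty$. Put
$$b=\mathcal B(\tr L^2)=\mathcal B\dv(u\cdot\nabla u),\qquad \zeta=w-b,\qquad a_3=1+\|L\|_4 .$$
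Then $\zeta\in H^1_0$ is divergence free, and $\partial_tb=2\mathcal B\dv(\partial_tu\cdot\nabla u)$. By \eqref{3.8} and \eqref{3.5},
\begin{gather*}
\|b\|_2+\|u\|_\infty\le C_*a_3,\qquad \|\nabla b\|_2\le C_*a_3^2,\\
\|g\|_2+\|\partial_tu\|_2+\|P\|_4\le C_*(a_3+\|\zeta\|_2),\qquad \|\partial_tb\|_{4/3}\le C_*a_3(a_3+\|\zeta\|_2).
\end{gather*}
Also, $\dot S$ differs from $\mathbb V$ applied to the symmetric gradient of $\zeta$ by a term of $L^2$ norm at most $C_*a_3^2$.

Take $\varphi=\zeta$ in \eqref{3.9}. The leading term is at least $\|\nabla\zeta\|_2^2$. Every error term, including $\rho\int\partial_tb\cdot\zeta$, is at most $C_*a_3(a_3+\|\zeta\|_2)\|\nabla\zeta\|_2$. Thus
$$\rho\frac d{dt}\|\zeta\|_2^2+\|\nabla\zeta\|_2^2\le C_*a_3^2\|\zeta\|_2^2+C_*a_3^4 .$$
By \eqref{3.8} and Gronwall's inequality, $w=\zeta+b\in L^2(t_0,T;H^1)$. This proves \eqref{3.6}.

\medskip\noindent\textbf{Step III~~Oscillation of $\nabla u$ along a path.}

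Fix a particle path $Y(t)\in\overline\Omega$ and a radius $0<r\le\diam\Omega$. Let $\bar L(t)$ be the mean of $L(t)$ over $\Omega\cap B(Y(t),r)$, and let $\bar D$ be its symmetric part. Let $\bar\Phi$ and $\bar k$ be the operator and the function that Lemma \ref{memory} attaches to $\bar L$. We compare $\psi$ with the spatially constant state
$$\bar\psi(t)=\bar\Phi(t,0)\psi_0(Y(0)).$$
Define
$$E(t)=\|L(t)-\bar L(t)\|_{Y(t),r},\qquad \Theta(t)=\|\psi(t)-\bar\psi(t)\|_{Y(t),r}.$$
The function $E$ is integrable on compact subintervals of $[0,T)$, because $L\in L^2L^\infty$ there.

The matrix $\bar\tau=N\mathbb A(\bar\psi)\bar D+\gamma\Sigma(\bar\psi)$ is constant in space, and by \eqref{2.2}
$$|\tau-\bar\tau|\le N|L-\bar L|+C(N|\bar D|+|\gamma|)\,|\psi-\bar\psi| .$$
Since $\alpha\le1/4$, \eqref{2.4} gives $[\mathcal Jg]_\alpha\le C\|g\|_4$. Apply Lemma \ref{osc}(a) and (c) to \eqref{3.1}, and absorb the term $CNE$. We obtain, for almost every $t$,
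\begin{equation}\label{3.10}
E\le C(N|\bar D|+|\gamma|)\,\Theta+Cr^\alpha\|g\|_4 .
\end{equation}

\medskip\noindent\textbf{Step IV~~H\"older estimates for $\psi$.}

Fix $t_1<T$. For $t\le t_1$ put
$$V(t,y)=\bar\Phi(t_1,t)\psi(t,y)-\bar\psi(t_1).$$
Recall that $\bar\psi(t_1)=\bar\Phi(t_1,t)\bar\psi(t)$, and that $\dot\psi=G(\psi,L)$ along every path. Lemma \ref{memory} and \eqref{2.1} give
\begin{equation}\label{3.11}
|V|\le\bar k(t,t_1)|\psi-\bar\psi|\le C\bar k(t,t_1),\qquad |\dot V|\le C\bar k(t,t_1)|L-\bar L| .
\end{equation}

Next consider the weight $\phi=r^d(r^2+|\xi|^2)^{-d}$, where $\xi=y-Y(t)$. Write $u(y)-u(Y)=\bar L\xi+e(y)$. The skew part of $\bar L$ does not change $|\xi|$, so
\begin{equation}\label{3.12}
|\dot\phi|=2d\,\phi\,\frac{|\xi\cdot(\bar L\xi+e)|}{r^2+|\xi|^2}\le2d\,|\bar D|\,\phi+C\phi\,\frac{|e|}{r+|\xi|}.
\end{equation}
Since $e(Y)=0$ and $\nabla e=L-\bar L$, Lemma \ref{osc}(b) gives $\|e/(r+|\xi|)\|_{Y(t),r}\le CE$.

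Let $U(t)=\|V(t)\|_{Y(t),r}$. The flow maps $\Omega$ onto itself and preserves volume, so
$$\frac d{dt}U^p\le\int\big(p|V|^{p-1}|\dot V|\phi+|V|^p|\dot\phi|\big)\le2d\,|\bar D|\,U^p+C\bar k(t,t_1)\,E\,U^{p-1}.$$
For the last term of \eqref{3.12} we used $|V|^p\le C\bar k|V|^{p-1}$ and H\"older's inequality. Because $2d/p=\delta$, it follows that
$$U'\le\delta|\bar D|U+C\bar k(t,t_1)E .$$
Thus the motion of the weight costs only half of the decay rate $2\delta|\bar D|$ in $\bar k$. We have $U(t_1)=\Theta(t_1)$ and $U(0)\le\bar k(0,t_1)\Theta(0)$. Integrating, and renaming $t_1$ as $t$, we get
$$\Theta(t)\le Z(t):=K\Theta(0)\,e^{-\delta\int_0^t|\bar D|}+C_1\int_0^te^{-\delta\int_s^t|\bar D|}E(s)\,ds ,$$
where $C_1$ depends only on $\Omega$ and $C_I$.

By \eqref{3.10},
$$Z'+\delta|\bar D|Z=C_1E\le C(N|\bar D|+|\gamma|)Z+Cr^\alpha\|g\|_4 .$$
We require $CN_0\le\delta/2$. Then the term $CN|\bar D|Z$ is absorbed on the left, and no bound on $\bar D$ is needed. Lemma \ref{osc}(c) gives $\Theta(0)\le Cr^\alpha[\psi_0]_\alpha$. Gronwall's inequality now bounds both $Z(t)$ and $\int_0^t|\bar D|Z$, and hence also $\int_0^tE$:
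\begin{equation}\label{3.13}
r^{-\alpha}\Big(\Theta(t)+\int_0^tE\,ds\Big)\le Ce^{C|\gamma|t}\Big([\psi_0]_\alpha+\int_0^t\|g\|_4\,ds\Big).
\end{equation}
Only now do we take the supremum over $r$ and over the paths. Every point of $\overline\Omega$ lies on a path at time $t$, so Lemma \ref{osc}(c) gives \eqref{1.4}. By \eqref{3.6},
\begin{equation}\label{3.14}
\sup_{t<T}[\psi(t)]_\alpha\le C_* .
\end{equation}

\medskip\noindent\textbf{Step V~~Continuation.}

By \eqref{2.2} and \eqref{3.14}, $[\tau]_\alpha\le N[L]_\alpha+C_*(1+\|L\|_\infty)$. Apply Lemma \ref{osc}(c) to \eqref{3.1} and absorb the term with $N$. This gives
$$[L]_\alpha\le C_*(1+\|L\|_\infty+\|g\|_4).$$
For every $\varepsilon>0$ we have $\|L\|_\infty\le\varepsilon[L]_\alpha+C_\varepsilon\|L\|_4$. With \eqref{3.2} and \eqref{3.6} we conclude that
$$\|L\|_\infty\le C_*(1+\|g\|_4)\in L^2(0,T).$$

Next apply the second estimate of \eqref{2.4} with right side $\dv\tau+g$, and absorb $CN\|\nabla L\|_4$:
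$$\|u\|_{W^{2,4}}\le C_*(1+\|L\|_\infty)\|\nabla\psi\|_4+C\|g\|_4 .$$
Insert this in \eqref{2.7} and use Gronwall's inequality. We obtain $\nabla\psi\in L^\infty(0,T;L^4)$, and then $u\in L^2(0,T;W^{2,4})$. If $\rho>0$, \eqref{3.6} and \eqref{3.8} also give $\partial_tu=w-u\cdot\nabla u\in L^2(0,T;L^4)$, so $u$ is bounded in $\mathcal Y$.

Lemma \ref{local}, applied at a time close to $T$, extends the solution beyond $T$. All the conditions imposed on $N$ involve only $\Omega$ and $C_I$. This proves Theorem \ref{thm1}. \qed

\section{Proof of Theorem 1.2}

The arguments above use the form of $G$ and $\tau$ only through \eqref{2.1}, \eqref{2.2} and Lemma \ref{memory}. For \eqref{1.3} the first two are clear, with $\mathbb A(a)D=(D:a)a$ and $\Sigma(a)=da-I$. It remains to prove Lemma \ref{memory}.

Here $G$ is polynomial in $a$ and $\mathcal P$ is convex. By the chain rule, it suffices to show that $\Phi$ preserves $\mathcal P$ and that
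\begin{equation}\label{4.1}
|v(t)|\le k(s,t)|v(s)|
\end{equation}
for every symmetric trace-free solution $v$ of the equation linearized about a solution in $\mathcal P$.

\medskip\noindent\textbf{Step I~~Reduction to a linear equation.}

Conjugate by the rotations generated by $W$, and take $\sigma=2\int_s^t(\kappa+C_I|D|)$ as time, as in Section 2. The equation becomes
\begin{equation}\label{4.2}
\partial_\sigma a=\beta a+a\beta-2(\beta:a)a+I-da ,
\end{equation}
where $\beta$ is symmetric and $|\beta|\le1/(2C_I)$. Its solutions of trace one are $a=B/\tr B$, where
\begin{equation}\label{4.3}
\partial_\sigma B=\beta B+B\beta+(\tr B)I .
\end{equation}
Iterating Duhamel's formula, with $(\tr B)I$ as the source, shows that a nonzero nonnegative solution of \eqref{4.3} stays nonzero and nonnegative. So $\Phi$ preserves $\mathcal P$.

By \eqref{4.2}, the least eigenvalue $a_{\min}$ of $a$ satisfies $\partial_\sigma a_{\min}\ge1-(d+4|\beta|)a_{\min}$ almost everywhere. Hence a solution of \eqref{4.3} that is nonnegative at time $\sigma$ satisfies
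\begin{equation}\label{4.4}
B\ge c\,(\tr B)I\qquad\text{from time }\sigma+1\text{ on.}
\end{equation}

\medskip\noindent\textbf{Step II~~Contraction.}

For $\sigma\le1$, Gronwall's inequality gives $|v(\sigma)|\le C|v(0)|$. Let $B$ and $H$ solve \eqref{4.3} with $B(0)=a(0)$ and $H(0)=v(0)$. Then
$$v=\frac{H-zB}{\tr B},\qquad z=\frac{\tr H}{\tr B}.$$
For $\sigma\ge1$, let $z_\pm(\sigma)$ be the best constants such that $z_-B\le H\le z_+B$, and put $\omega=z_+-z_-$. We have $z_-\le z\le z_+$, and the bounds $(z_--z)a\le v\le(z_+-z)a$ are sharp. Since $cI\le a\le I$ by \eqref{4.4}, $|v|$ is comparable to $\omega$.

Fix $\sigma\ge1$. The two solutions
$$H_1=H-z_-(\sigma)B,\qquad H_2=z_+(\sigma)B-H$$
of \eqref{4.3} are nonnegative from time $\sigma$ on, and their sum is $\omega(\sigma)B$. In particular $\omega$ is nonincreasing. At time $\sigma+1$, \eqref{4.4} and $B\le(\tr B)I$ give $H_i\ge c\,(\tr H_i/\tr B)\,B$ for $i=1,2$. Therefore
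$$\omega(\sigma+1)\le\omega(\sigma)-c\,\frac{\tr H_1+\tr H_2}{\tr B}=(1-c)\,\omega(\sigma).$$
It follows that $|v(\sigma)|\le Ce^{-c\sigma}|v(0)|$, with constants that depend only on $d$ and $C_I$. Since $\sigma\ge2C_I\int_s^t|D|$, this proves \eqref{4.1}, and with it Theorem \ref{thm2}. \qed

\begin{thebibliography}{99}

\bibitem{AZ}{\sc H. Abidi and P. Zhang}, {\em On the global well-posedness of 2-D inhomogeneous incompressible Navier--Stokes system with variable viscous coefficient}, J. Differential Equations, 259 (2015), pp.~3755--3802.

\bibitem{AT}{\sc S. G. Advani and C. L. Tucker}, {\em The use of tensors to describe and predict fiber orientation in short fiber composites}, J. Rheol., 31 (1987), pp.~751--784.

\bibitem{AS}{\sc D. G. Aronson and J. Serrin}, {\em Local behavior of solutions of quasilinear parabolic equations}, Arch. Rational Mech. Anal., 25 (1967), pp.~81--122.

\bibitem{Bi}{\sc G. Birkhoff}, {\em Extensions of Jentzsch's theorem}, Trans. Amer. Math. Soc., 85 (1957), pp.~219--227.

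\bibitem{Ca}{\sc S. Campanato}, {\em Propriet\`a di h\"olderianit\`a di alcune classi di funzioni}, Ann. Scuola Norm. Sup. Pisa, 17 (1963), pp.~175--188.

\bibitem{CM}{\sc J.-Y. Chemin and N. Masmoudi}, {\em About lifespan of regular solutions of equations related to viscoelastic fluids}, SIAM J. Math. Anal., 33 (2001), pp.~84--112.

\bibitem{Ch}{\sc L. Chupin}, {\em Global strong solutions for some differential viscoelastic models}, arXiv:1807.06946.

\bibitem{CMa}{\sc P. Constantin and N. Masmoudi}, {\em Global well-posedness for a Smoluchowski equation coupled with Navier--Stokes equations in 2D}, Comm. Math. Phys., 278 (2008), pp.~179--191.

\bibitem{CS}{\sc P. Constantin and G. Seregin}, {\em Global regularity of solutions of coupled Navier--Stokes equations and nonlinear Fokker Planck equations}, Discrete Contin. Dyn. Syst., 26 (2010), pp.~1185--1196.

\bibitem{De}{\sc B. Desjardins}, {\em Regularity results for two-dimensional flows of multiphase viscous fluids}, Arch. Rational Mech. Anal., 137 (1997), pp.~135--158.

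\bibitem{FT}{\sc F. Folgar and C. L. Tucker}, {\em Orientation behavior of fibers in concentrated suspensions}, J. Reinf. Plast. Compos., 3 (1984), pp.~98--119.

\bibitem{Ga}{\sc G. P. Galdi}, {\em An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GR}{\sc G. P. Galdi and B. D. Reddy}, {\em Well-posedness of the problem of fiber suspension flows}, J. Non-Newtonian Fluid Mech., 83 (1999), pp.~205--230.

\bibitem{GM}{\sc M. Giaquinta and G. Modica}, {\em Non linear systems of the type of the stationary Navier--Stokes system}, J. Reine Angew. Math., 330 (1982), pp.~173--214.

\bibitem{GS}{\sc Y. Giga and H. Sohr}, {\em Abstract $L^p$ estimates for the Cauchy problem with applications to the Navier--Stokes equations in exterior domains}, J. Funct. Anal., 102 (1991), pp.~72--94.

\bibitem{HPS}{\sc M. W. Hirsch, C. C. Pugh and M. Shub}, {\em Invariant Manifolds}, Lecture Notes in Math. 583, Springer, Berlin, 1977.

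\bibitem{Ho}{\sc D. Hoff}, {\em Global solutions of the Navier--Stokes equations for multidimensional compressible flow with discontinuous initial data}, J. Differential Equations, 120 (1995), pp.~215--254.

\bibitem{La}{\sc J. La}, {\em Global well-posedness of strong solutions of Doi model with large viscous stress}, J. Nonlinear Sci., 29 (2019), pp.~1891--1917.

\bibitem{LMZ}{\sc Z. Lei, N. Masmoudi and Y. Zhou}, {\em Remarks on the blowup criteria for Oldroyd models}, J. Differential Equations, 248 (2010), pp.~328--341.

\bibitem{LW}{\sc Z. Lei and Y. Wang}, {\em Global solutions for micro-macro models of polymeric fluids}, J. Differential Equations, 250 (2011), pp.~3813--3830.

\bibitem{LZ}{\sc X. Liao and R. Zimmermann}, {\em Global-in-time well-posedness for the two-dimensional incompressible Navier--Stokes equations with freely transported viscosity coefficient}, preprint, 2024.

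\bibitem{LM}{\sc P.-L. Lions and N. Masmoudi}, {\em Global existence of weak solutions to some micro-macro models}, C. R. Math. Acad. Sci. Paris, 345 (2007), pp.~15--20.

\bibitem{LDHB}{\sc G. G. Lipscomb, M. M. Denn, D. U. Hur and D. V. Boger}, {\em The flow of fiber suspensions in complex geometries}, J. Non-Newtonian Fluid Mech., 26 (1988), pp.~297--325.

\bibitem{MR}{\sc J. M. W. Munganga and B. D. Reddy}, {\em Local and global existence of solutions to the equations for fibre suspension flows}, Math. Models Methods Appl. Sci., 12 (2002), pp.~1177--1203.

\bibitem{OT}{\sc F. Otto and A. E. Tzavaras}, {\em Continuity of velocity gradients in suspensions of rod-like molecules}, Comm. Math. Phys., 277 (2008), pp.~729--758.

\bibitem{ZZ}{\sc H. Zhang and P. Zhang}, {\em On the new multiscale rodlike model of polymeric fluids}, SIAM J. Math. Anal., 40 (2008), pp.~1246--1271.

\end{thebibliography}
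\end{document}
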